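# Gaps between tangencies in circle packings: error terms and the exact range of arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudnick and Zhang proved that the gaps between tangencies on a fixed arc of a circle packing have a limiting distribution as the curvature bound $T$ tends to infinity. We prove this with error $O(T^{-1/3}\log^2T+T^{\theta-1})$, where $\theta\in[\frac12,1)$ measures the spectral gap, and with error $O(T^{\theta-1}\log^4T)$ in mean square. We also let the arc move and shrink with $T$, and give a necessary and sufficient condition for the limit law to hold. The results cover joint distributions of consecutive gaps and improve the known rate for slope gaps on lattice surfaces.

## 1. Introduction

### 1.1 Setting

Let $C_0$ be a circle or line, and let $D$ be one of the two discs it bounds in the Riemann sphere. A *lattice family* is a family of closed discs in $\overline D$, with disjoint interiors and each tangent to $C_0$, such that:

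- the family is invariant under a non-uniform lattice $\Gamma$ of Möbius automorphisms of $D$;
- its points of tangency with $C_0$ are exactly the parabolic fixed points of $\Gamma$.

In every packing considered by Rudnick and Zhang, the circles tangent to a given circle $C_0$ form a lattice family. Indeed, they are invariant under the reflection group of an ideal polygon, and the tangencies are the images of its vertices [RZ, §2].

Let $\kappa(\alpha)$ be the signed curvature of the disc tangent at $\alpha$, and put $\mathcal A_T=\{\alpha:\kappa(\alpha)\le T\}$ for $T\ge1$. For an arc $I\subset C_0$ of length $|I|>0$, put $N_T(I)=\#(\mathcal A_T\cap I)$ and
$$F_{T,I}(s)=\frac{1}{N_T(I)}\,\#\Big\{\text{gaps of }\mathcal A_T\cap I\text{ of length}\le \frac{s|I|}{N_T(I)}\Big\},$$
with $F_{T,I}=0$ if $N_T(I)=0$. If $C_0$ is a line, all arcs lie in a fixed bounded segment. Implied constants may depend on this segment and on the family.

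Define $\theta\in[\frac12,1)$ by $\theta(1-\theta)=\min(\lambda_1,\frac14)$, where $\lambda_1$ is the bottom of the nonzero Laplace spectrum of $\Gamma\backslash D$.

### 1.2 Previous results

The main theorem of [RZ] states that, for a fixed arc $I$, $F_{T,I}(s)\to F(s)$, where $F$ is continuous, piecewise smooth, independent of $I$ and conformally invariant. It gives no rate. Related qualitative theorems are in [AC, KSW, Lu], and joint gap distributions for translation surfaces are treated in [FS]. The best quantitative results I know of are the following, written with $T\asymp Q^2$.

- **Slope gaps on lattice surfaces.** Osman, Southerland and Wang [OSW] obtain the rate $T^{-1/30}\log T$ if $\theta=\frac12$, and $T^{-(1-\theta)/15}$ otherwise. They remark that $\frac1{30}$ can be raised to $\frac16$ for the torus, and to values below $\frac1{16}$ for other surfaces.
- **Farey fractions of order $Q$ in a subinterval.** Weil's bound gives the rate $T^{-1/4+\varepsilon}$ for spacing statistics; see [ABCZ, CZ]. This method is arithmetic.
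- **Lattice orbits in dilated planar regions.** For tempered lattices, Burrin, Nevo, Rühr and Weiss [BNRW] obtain relative errors $T^{-1/5}$ for sectors, $T^{-1/7+\varepsilon}$ for smooth star bodies and $T^{-1/8+\varepsilon}$ for Lipschitz ones. They reach the Selberg–Good error $T^{-1/3}$ [Go] only for centred ellipses. Square-root errors are known in some related problems for almost every base point [Vo].
- **Short horocycle arcs.** Strömbergsson [S1, S2] proved effective equidistribution in sharp ranges, for smooth test functions.

### 1.3 Results

Define
$$R(I,T)=T\inf_\alpha\,(1+|\kappa(\alpha)|)\big(|I|+\operatorname{dist}(\alpha,I)\big)^2,$$
where $\alpha$ runs over all finite tangencies. We shall see that $T|I|^2\le R(I,T)\ll T|I|$. Put
$$E(R)=R^{-1/3}\log^2R+R^{\theta-1},\qquad \Delta(I,T)=\sup_{s>0}|F_{T,I}(s)-F(s)|.$$

**Theorem 1.** For every lattice family there are a constant $\rho>0$ and a continuous distribution function $F$, both conformally invariant, with the following properties.

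**(a) Rate.** Uniformly in all $I$ and $T$ with $R=R(I,T)\ge2$,
$$N_T(I)=\rho|I|T\big(1+O(E(R))\big),\qquad \Delta(I,T)\ll E(R).$$

**(b) Exact range.** For any arcs $I_n$ and any $T_n\to\infty$,
$$\Delta(I_n,T_n)\to0\iff R(I_n,T_n)\to\infty .$$

**(c) Mean square.** For a fixed arc $I$, uniformly in $s>0$ and $T_1\ge2$,
$$\Big(\frac1{T_1}\int_{T_1}^{2T_1}\big|N_T(I)-\rho|I|T\big|^2dT\Big)^{1/2}\ll T_1^{\theta}\log^3T_1,$$
$$\Big(\frac1{T_1}\int_{T_1}^{2T_1}|F_{T,I}(s)-F(s)|^2\,dT\Big)^{1/2}\ll_I T_1^{\theta-1}\log^4T_1 .$$

**(d) Consecutive gaps.** Fix $k\ge2$ and $S>0$. The joint distribution function of $k$ consecutive normalized gaps has a conformally invariant limit. The bounds in (a) and (c) hold for it, uniformly in $s\in(0,S]^k$.

For the packings of [RZ], $F$ is their function, by uniqueness of limits.

**Corollary 2.**

1. For a fixed arc, $\Delta(I,T)\ll T^{-1/3}\log^2T+T^{\theta-1}$.
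2. For every Möbius image of the classical Apollonian, Apollonian-3 and Apollonian-9 packings of [RZ], the error on a fixed arc is $O(T^{-1/3}\log^2T)$, and $O(T^{-1/2}\log^4T)$ in mean square.
3. The limit law holds uniformly over all arcs of length $\ell(T)$ if and only if $\ell(T)\sqrt T\to\infty$.
4. For almost every $x\in C_0$, it holds for arcs containing $x$ as soon as $T|I|/\log^2T\to\infty$.
5. On any lattice surface, the gap distribution of the slopes in $[0,1]$ of saddle connections with horizontal component at most $Q$ converges at the rate $Q^{-2/3}\log^2Q+Q^{-2(1-\theta)}$. For Farey fractions of order $Q$ in a fixed subinterval, the rate is $Q^{-2/3}\log^2Q$.

*Proof.* Item 1 follows from $R\ge T|I|^2$. So does item 3, since $R\ll T|I|^2$ for arcs containing a fixed tangency.

In item 2 we may take $\Gamma$ to be a Hecke triangle group [RZ, §7]. For these groups $\theta=\frac12$, by a theorem of Sarnak (see [BNRW, §2.1]).

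For item 4, put $K=2+|\kappa(\alpha)|$. By Borel–Cantelli, almost every $x$ satisfies $|x-\alpha|\gg_x(K\log^2K)^{-1}$ for all $\alpha$. Treating $K\le T$ and $K>T$ separately gives $R\gg_x T|I|/\log^2T$ when $x\in I$ and $T|I|\ge1$.

For item 5, the saddle connection directions are the parabolic directions of the Veech group [Ve]. The shortest holonomy vectors in these directions, multiplied by a large constant, therefore define a lattice family through the correspondence in §4.1. The Farey fractions correspond to the Ford circles. ∎

When $C_0$ is a circle, $N_T(C_0)$ counts orbit points in an ellipse (§4.1). So (a) gives the whole gap distribution the Selberg–Good exponent known for this simplest count. I do not claim that $\frac13$ is optimal. In the special case of a full period of the Farey sequence, elementary counting does better.

The exponent in the first bound of (c) is optimal for the Ford circles, because there $N_T(I)$ is constant for $2n^2\le T<2(n+1)^2$.

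**Method.** We use the differential equation for matrix coefficients introduced by Ratner [Ra] and Burger [Bu], together with Margulis's thickening argument. The main new step is Proposition 4, in which one derivative of the test function is absorbed by the Green's function of the equation. The parameter $R$ and the subdivision in §5 are modelled on [S2]. Lemma 6 is akin to the finiteness theorem of [KSW].

## 2. A correlation estimate

Let $G=\mathrm{SL}_2(\mathbb R)$, and regard $\Gamma$ as a lattice in $G$ containing $-1$. The group $G$ acts by right translation on the space $\mathcal H$ of mean-zero functions in $L^2(\Gamma\backslash G)$. Put
$$H=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\quad X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},$$
and let $U_t$ be the action of $\exp(tH)$. Then $XU_t=e^{-t}U_tX$.

We use the following standard facts (see [FF, S2]). The space $\mathcal H$ is a direct integral $\int^\oplus\mathcal H_\pi\,d\pi$ of nontrivial irreducible unitary representations, whose matrix coefficients vanish at infinity. Smooth vectors have smooth components almost everywhere, compatibly with the Lie algebra action. The Casimir operator $-(H^2+H+YX)$ acts on $\mathcal H_\pi$ by a scalar $\lambda$ of one of three kinds:

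- (i) $\lambda=\frac14+\tau^2$ with $\tau\ge0$;
- (ii) $\lambda=\frac14-\nu^2$ with $\nu\ge\frac12$;
- (iii) $\lambda=\frac14-\nu^2$ with $\nu$ in a finite subset of $(0,\theta-\frac12]$.

For $u\in\mathcal H$ define
$$\|u\|_*=\sup\Big\{\Big\|\int_0^1h(t)U_tu\,dt\Big\|:\ \|h\|_{L^2[0,1]}\le1\Big\}\le\|u\|.$$
By unitarity, $[0,1]$ may be replaced by any unit interval.

**Lemma 3.** Let $h$ be supported in a unit interval with $|h|\le1$, and let $K(\pi,t)$ be measurable with $|K|\le1$. Put
$$W(r)=\iint K(\pi,r-t)\,h(t)\,\langle U_tu,v\rangle_\pi\,dt\,d\pi .$$
Then $|W(r)|\le\|u\|\|v\|$, and the $L^2$ norm of $W$ on any unit interval is at most $\sqrt2\,\|u\|_*\|v\|$.

*Proof.* The first bound is Cauchy–Schwarz. For the second, we may set $K(\pi,\cdot)=0$ outside a fixed interval of length 2 without changing $W$ on the given unit interval. Then
$$\widehat W(\xi)=\int\widehat K(\pi,\xi)\langle u_\xi,v\rangle_\pi\,d\pi,\qquad u_\xi=\int h(t)e^{-i\xi t}U_tu\,dt .$$
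Since $\|u_\xi\|\le\|u\|_*$, we get
$$|\widehat W(\xi)|^2\le\|u\|_*^2\int|\widehat K(\pi,\xi)|^2\|v\|_\pi^2\,d\pi.$$
Integrate in $\xi$ and apply Plancherel's theorem on both sides. ∎

**Proposition 4.** Let $u,u_1,u_2,v\in\mathcal H$ be smooth vectors with $Xu=u_1+Hu_2$, and let $0\le r_0\le r-1$. Put
$$A=e^{r_0/2}\|u\|\|v\|+e^{-r_0/2}(\|u_1\|+\|u_2\|)\|Yv\|.$$
Define $A_*$ in the same way, using $\|\cdot\|_*$ for $u,u_1,u_2$. Then $m(t)=\langle U_tu,v\rangle$ satisfies
$$|m(r)|\ll e^{-r/2}\big(rA+e^{(\theta-1/2)(r-r_0)}A_*\big),$$
$$\|m\|_{L^2[r,r+1]}\ll e^{-r/2}\big(r+e^{(\theta-1/2)(r-r_0)}\big)A_* .$$

*Proof.* Work first in one component $\mathcal H_\pi$. Put $m_0(t)=\langle U_tu,v\rangle_\pi$ and $m_i(t)=\langle U_tu_i,Yv\rangle_\pi$ for $i=1,2$. The Casimir identity gives
$$m_0''+m_0'+\lambda m_0=\langle XU_tu,Yv\rangle_\pi=e^{-t}(m_1+m_2').$$
Let $\eta$ be a translate of a fixed smooth function, with $\eta=0$ for $t\le r_0$ and $\eta=1$ for $t\ge r_0+1$. Then $z=\eta e^{t/2}m_0$ satisfies
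$$z''+(\lambda-\tfrac14)z=\Phi_0+\Phi_1',$$
where
$$\Phi_0=\eta e^{-t/2}m_1-(\eta e^{-t/2})'m_2-\eta''e^{t/2}m_0,\qquad \Phi_1=\eta e^{-t/2}m_2+2\eta'e^{t/2}m_0 .$$
Hence
$$z=g_\lambda*\Phi_0+g_\lambda'*\Phi_1,\tag{1}$$
where, in cases (i), (ii), (iii) respectively,
$$g_\lambda(t)=1_{t>0}\frac{\sin\tau t}{\tau},\qquad -\frac{e^{-\nu|t|}}{2\nu},\qquad 1_{t>0}\frac{\sinh\nu t}{\nu}.$$

In cases (i) and (iii), (1) is the solution that vanishes for $t\le r_0$. In case (ii), the right side of (1) is bounded. The difference of the two sides solves the homogeneous equation, is bounded at $-\infty$, and is $o(e^{t/2})$ at $+\infty$. Since $\nu\ge\frac12$, it vanishes.

The coefficients of $m_0,m_1,m_2$ in $\Phi_0,\Phi_1$ do not depend on $\pi$ and are supported in $[r_0,\infty)$. Cut them into pieces supported in unit intervals. The sup norms of the pieces sum to $O(e^{r_0/2})$ for $m_0$, and to $O(e^{-r_0/2})$ for $m_1$ and $m_2$.

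Now evaluate (1) at points $t\in[r,r+1]$ and integrate over $\pi$. The left side becomes $e^{t/2}m(t)$.

In cases (i) and (ii) we have $|g_\lambda|,|g'_\lambda|\le r+1$ at all arguments that occur. By Lemma 3, these cases contribute $O(rA)$ pointwise and $O(rA_*)$ in $L^2$.

For each of the finitely many $\lambda$ in case (iii), integrating $\langle\cdot,\cdot\rangle_\pi$ over the corresponding $\pi$ gives $\langle\cdot,\Pi_\lambda\cdot\rangle$, where $\Pi_\lambda$ is an orthogonal projection. Here $|g_\lambda|,|g_\lambda'|\ll e^{(\theta-1/2)(r-r_0)}$. By the definition of $\|\cdot\|_*$, this case contributes $O(e^{(\theta-1/2)(r-r_0)}A_*)$ pointwise. ∎

## 3. Counting in convex regions

Every $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G$ with $d>0$ factors uniquely as
$$g=n(x)\,a(t)\,\bar n(y),\qquad x=b/d,\quad t=2\log d,\quad y=c/d,$$
where $n(x)=\exp(xX)$, $a(t)=\exp(-tH)$ and $\bar n(y)=\exp(yY)$. We use the Haar measure $e^t\,dx\,dt\,dy$ and put $C_\Gamma=2/\operatorname{vol}(\Gamma\backslash G)$. In these coordinates
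$$H=-\partial_t+y\partial_y,\qquad X=e^{-t}\partial_x+2y\partial_t-y^2\partial_y.\tag{2}$$

**Proposition 5.** Fix $B\ge2$ and a compact subset of $G$, and let $g_1,g_2$ lie in that subset. Let $J\subset[0,1]$ be an interval. Let $w>0$ be smooth on $\mathbb R$ with $|\log w|+|w'|\le B$, and let $\Omega\subset[-B,B]\times[1/B,B]$ be convex. Put
$$\mathcal N(L)=\#\Big\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in g_1^{-1}\Gamma g_2:\ \frac bd\in J,\ (c,d)\in\sqrt{L\,w(b/d)}\;\Omega\Big\},$$
$$\mathcal E(L)=\mathcal N(L)-C_\Gamma L\operatorname{area}(\Omega)\int_Jw.$$
For $L\ge2$ we have $\mathcal E(L)\ll L\,E(L)$, and the root mean square of $\mathcal E$ on $[L,2L]$ is $O(L^\theta\log^3L)$. The constants depend only on $\Gamma$, $B$ and the compact set.

*Proof.* We may assume $L$ is large. Put $r=\log L$ and $\ell=\log w$, and let $\Omega'$ be the image of $\Omega$ in the $(t,y)$-plane. A matrix $\gamma$ is counted exactly when
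$$p_\gamma:=\big(x_\gamma,\ t_\gamma-r-\ell(x_\gamma),\ y_\gamma\big)\in J\times\Omega' .$$
We have $\int_{\Omega'}e^t\,dt\,dy=2\operatorname{area}(\Omega)$. By convexity of $\Omega$, the boundary $\partial\Omega'$ is a curve of bounded length. Its $\varepsilon$-neighbourhood therefore has area $O(\varepsilon)$ for $\varepsilon\ll1$.

*Step 1: thickening.* Fix a smooth $\beta\ge0$ supported in $[-1,1]$ with integral 1, and put $\beta_\delta(t)=\beta(t/\delta)/\delta$. Let $\delta=2^{-n}$ with $2L^{-1/2}\le\delta\le1$. For smooth $\varphi(x)$ and $\chi(t,y)$ supported in fixed bounded sets, define
$$f(g)=\varphi(x)\,\beta_\delta(t-\ell(x))\,\beta(y),\qquad \tilde f(g)=\beta(x)\,\chi(t,y),$$
$$u(g)=\sum_{\gamma\in\Gamma}f(g_1^{-1}\gamma g),\qquad v(g)=\sum_{\gamma\in\Gamma}\tilde f(g^{-1}\gamma g_2),$$
with $f=\tilde f=0$ where $d\le0$. Unfolding gives
$$\langle U_ru,v\rangle=\sum_{\gamma\in g_1^{-1}\Gamma g_2}\mathsf k(\gamma),\qquad \mathsf k(\gamma)=\int_Gf(g)\,\tilde f\big(a(-r)g^{-1}\gamma\big)\,dg .$$

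Write $g=n(x)a(t+\ell(x))\bar n(y)$, so that $|t|\le\delta$ and $|y|\le1$ on the support of $f$. Then
$$a(-r)g^{-1}\gamma=\bar n(-y/L)\cdot a(-r-t-\ell(x))\,n(-x)\,\gamma .$$
On compact subsets of $\{d>0\}$, left multiplication by $\bar n(\pm y/L)$ changes the coordinates by $O(1/L)$. Thus only matrices $\gamma$ with $d>0$ contribute. For these, the last display equals
$$\bar n(-y/L)\,n(\xi)\,a\big(t_\gamma-r-t-\ell(x)\big)\,\bar n(y_\gamma),\qquad \xi=Le^{t+\ell(x)}(x_\gamma-x).$$
On the support of the integrand $\xi\ll1$. Hence $x=x_\gamma+O(1/L)$ and
$$|d\xi|=(1+O(1/L))\,Le^{t+\ell(x)}dx.$$
Changing variables from $x$ to $\xi$ shows that $L\,\mathsf k(\gamma)$ equals $1+O(1/L)$ times a weighted average of $\varphi\otimes\chi$ over points within $C\delta$ of $p_\gamma$, for some constant $C$.

Let $J^+,\Omega^+$ be the $(C+2)\delta$-neighbourhoods of $J,\Omega'$. Let $J^-,\Omega^-$ be the sets of points at distance more than $(C+2)\delta$ from the complements of $J,\Omega'$. Take
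$$\varphi^\pm=1_{J^\pm}*\beta_\delta,\qquad \chi^\pm=1_{\Omega^\pm}*(\beta_\delta\otimes\beta_\delta).$$
The corresponding functions $u^\pm,v^\pm$ satisfy
$$(L-O(1))\langle U_ru^-,v^-\rangle\le\mathcal N(L)\le(L+O(1))\langle U_ru^+,v^+\rangle.\tag{3}$$
Their constant components contribute $C_\Gamma\operatorname{area}(\Omega)\int_Jw+O(\delta)$ to each inner product. It remains to estimate the contribution of their projections to $\mathcal H$. This projection commutes with $G$ and increases neither $\|\cdot\|$ nor $\|\cdot\|_*$.

*Step 2: norms.* Periodization is bounded in $L^2$ on functions supported in a fixed compact set. Therefore
$$\|v\|\ll\|\chi\|_2,\qquad\|Yv\|\ll\|\chi\|_2+\|\nabla\chi\|_2 .$$

Put $\mathsf b=e^{-t}\ell'(x)-2y$. By (2), the vector field $X-\mathsf bH$ annihilates $t-\ell(x)$. We have $Xf=f_1+Hf_2$ with
$$f_1=(X-\mathsf bH)f-(H\mathsf b)f,\qquad f_2=\mathsf bf,$$
and neither $f_1$ nor $f_2$ involves a derivative of $\beta_\delta$. Their periodizations satisfy $Xu=u_1+Hu_2$.

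Each of $f,f_1,f_2$ is $O\big(\Psi(x)\,\beta_\delta(t-\ell(x))\,1_{|y|\le1}\big)$, where $\Psi=|\varphi|$ for $f$, and $\Psi=|\varphi|+|\varphi'|$ for $f_1$ and $f_2$. Such a function has $L^2$ norm $O(\delta^{-1/2}\|\Psi\|_2)$.

If we integrate its right translates by $\exp(sH)$ against $h\in L^2[0,1]$, the result is
$$O\big(\Psi(x)\,(|h|*\beta_\delta)(t-\ell(x))\,1_{|y|\le1}\big).$$
By Young's inequality this has norm $O(\|\Psi\|_2\|h\|_2)$. So $u,u_1,u_2$ satisfy, with the appropriate $\Psi$,
$$\|\cdot\|\ll\delta^{-1/2}\|\Psi\|_2,\qquad\|\cdot\|_*\ll\|\Psi\|_2 .$$

*Step 3: dyadic decomposition.* Telescope the mollifications at scales $1,\frac12,\dots,2^{-n}$. This gives $\varphi^\pm=\sum_{i=0}^n\varphi_i$ and $\chi^\pm=\sum_{j=0}^n\chi_j$. For $j\ge1$, the function $\chi_j$ is bounded, has gradient $O(2^j)$, and is supported within $O(2^{-j})$ of $\partial\Omega'$. The analogous statement holds for $\varphi_i$. Thus
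$$\|\varphi_i\|_2\ll2^{-i/2},\quad\|\varphi_i'\|_2\ll2^{i/2},\quad\|\chi_j\|_2\ll2^{-j/2},\quad\|\nabla\chi_j\|_2\ll2^{j/2}.$$
Apply Proposition 4 to the functions built from $(\varphi_i,\chi_j)$, with $e^{r_0}=2^{i+j}\le L/4$. By Step 2, $A\ll\delta^{-1/2}$ and $A_*\ll1$.

There are $O(\log^2L)$ pairs $(i,j)$. If $\theta>\frac12$, then $\sum_{i,j}2^{-(i+j)(\theta-1/2)}\ll1$. If $\theta=\frac12$, the second term in Proposition 4 is absorbed by the first. So (3) gives
$$\mathcal E(L)\ll\delta L+\delta^{-1/2}L^{1/2}\log^3L+L^\theta .$$
Choosing $\delta\asymp L^{-1/3}\log^2L$ proves the first claim.

For the second claim choose $\delta\asymp L^{-1/2}$. Then (3) holds throughout $[L,2L]$ with the same functions $u^\pm,v^\pm$. The $L^2$ bound of Proposition 4 gives root mean square $O(\delta L+L^{1/2}\log^3L+L^\theta)$. ∎

## 4. From gaps to convex regions

### 4.1 Vectors and charts

Let $M$ be a Möbius map from the upper half-plane $\mathbb H$ onto $D$. We use it to orient $C_0$ and to transport $\Gamma$ to $G$. For a nonzero column vector $v=(p,q)$, let
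$$B_v=\{\zeta:|p-q\zeta|^2\le\operatorname{Im}\zeta\}.$$
This is a horodisc based at $p/q$, and $gB_v=B_{gv}$. Let $V$ be the set of $v$ for which $M(B_v)$ belongs to the family. Write $v\wedge v'=p'q-pq'$. The definition of a lattice family gives the following properties.

- **(V1)** By disjointness, $|v\wedge v'|\ge1$ for $v,v'\in V$ with $v'\ne\pm v$. So $V$ is locally finite and bounded away from $0$. It has finitely many $\Gamma$-orbits, and its directions are dense.
- **(V2)** For $v\in V$, the group $\Gamma$ contains the parabolic maps $z\mapsto z\pm\omega_v(v\wedge z)v$, where $0<\omega_v\le\omega$ for a constant $\omega$.
- **(V3)** The complement $\mathbb H_0$ of the open horodiscs is compact modulo $\Gamma$. So there is $C_1\ge1$ such that each $\zeta\in\mathbb H$ satisfies $|p-q\zeta|^2\le C_1\operatorname{Im}\zeta$ for some $(p,q)\in V$.

By (V1) and (V2), for given $v\in V$ the vectors $z\in V$ with $0<|v\wedge z|\le C$ form $O_C(1)$ orbits under the parabolic maps in (V2).

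Let $(c_M,d_M)$ be the bottom row of $M\in \mathrm{SL}_2(\mathbb C)$. The disc $B_v$ is defined by the Hermitian form $|pz_2-qz_1|^2-\operatorname{Im}(z_1\bar z_2)$, of determinant $-\frac14$. For a form of this determinant, the signed curvature is twice the value at $(1,0)$. Composing with $M^{-1}$ shows that $M(B_v)$ has curvature
$$2|c_Mp+d_Mq|^2+\kappa_0,\qquad\kappa_0=2\operatorname{Im}(d_M\bar c_M).$$
Here $\kappa_0$ is the signed curvature of $D$. Put $T'=(T-\kappa_0)/2$. Then $\mathcal A_T$ corresponds to the vectors of $V$ in the **convex** set
$$\mathcal C_T=\{(p,q):|c_Mp+d_Mq|^2\le T'\}.$$

By compactness there are finitely many such maps $M$, each finite on $[-1,2]$, such that every sufficiently short arc is $M(J)$ for one of them and some interval $J\subset[0,1]$. We call these maps charts.

In a chart, put $w=|M'|$ on $[0,1]$, and extend $w$ to $\mathbb R$ as required in Proposition 5. Arclength is $w\,dx$. For $p/q\in[0,1]$,
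$$(p,q)\in\mathcal C_T\iff q^2\le T'w(p/q).\tag{4}$$
By (V1) and (4), distinct points of $\mathcal A_T$ in our arcs are at distance $\gg1/T$.

### 4.2 Finitely many types of gap

**Lemma 6.** Let $v,v'\in V$ be independent, and suppose the closed triangle with vertices $0,v,v'$ contains no other point of $V$. Then $|v\wedge v'|\le16\,\omega C_1^2$.

*Proof.* Linear maps of determinant $\pm1$ preserve (V1)–(V3) and the constants $\omega,C_1$. So we may take $v=(0,1)$ and $v'=(g,1)$, where $g=|v\wedge v'|$.

Apply (V3) at $\zeta=g/2+2iC_1$. This gives $z=(p,q)\in V$ with $q\ge0$ and
$$(p-gq/2)^2+4C_1^2q^2\le2C_1^2 .$$
In particular $q<1$. Since $z$ is not in the triangle, either $p<0$ or $p>gq$. Using the linear reflection that exchanges $v$ and $v'$, we may assume $p<0$. Then $|p|+gq/2\le2C_1$.

By (V2), $V$ contains
$$v+\omega_zp\,z=(\omega_zp^2,\ 1+\omega_zpq).$$
If $g>16\,\omega C_1^2$, its first coordinate lies in $(0,g/4]$ and its second in $[\frac12,1]$. It is then another point of $V$ in the triangle, a contradiction. ∎

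Fix $k\ge1$. Throughout, $\sigma\in(0,\infty]$ is arbitrary if $k=1$, while $\sigma$ ranges over a fixed bounded subset of $(0,\infty)^k$ if $k\ge2$. All estimates are uniform in $\sigma$.

Let $N_T(I;\sigma)$ count the $(k+1)$-tuples of consecutive points of $\mathcal A_T\cap I$ whose $i$-th gap is at most $\sigma_i/T'$ for every $i$.

A *chain* is a tuple $(v_0,\dots,v_k)\in V^{k+1}$ with all $v_{i-1}\wedge v_i>0$. The group $\Gamma$ acts freely on chains. In a chart, each tuple counted by $N_T(I;\sigma)$ corresponds to a unique chain with positive second coordinates.

For a chain, let $Z$ be the set of vectors of $V$ that lie in one of the open cones spanned by $v_{i-1},v_i$. Define two sets of row vectors $\psi$:
$$P=\{\psi:0<\psi v_i\le1\text{ for all }i\},$$
$$Q_\sigma=\Big\{\psi:\ \psi v_i>0\text{ and }(\psi v_{i-1})(\psi v_i)\ge\frac{v_{i-1}\wedge v_i}{\sigma_i}\text{ for all }i,\quad\psi z>1\text{ for all }z\in Z\Big\}.$$
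Both sets are convex, and $P$ is bounded. Each ray from the origin meets $P$ in an initial segment and $Q_\sigma$ in a terminal segment, either possibly empty. Polar coordinates therefore give
$$\operatorname{area}\big((1\pm\varepsilon)P\cap(1\mp\varepsilon)Q_\sigma\big)=\operatorname{area}(P\cap Q_\sigma)+O(\varepsilon)\qquad(0\le\varepsilon\le\tfrac12).\tag{5}$$

Call a chain *relevant* if it comes from a counted tuple or has $P\cap Q_\sigma\ne\emptyset$. We claim that relevant chains have all $|v_i\wedge v_j|$ bounded.

- For $k=1$ this follows from Lemma 6. The triangle is empty in the first case because $\mathcal C_T$ is convex, and in the second by the definition of $Q_\sigma$.
- For $k\ge2$ use $v_i\wedge v_j=q_iq_j(p_j/q_j-p_i/q_i)$ and the bound on the gaps. In the second case, first apply an element of $G$ with bottom row $\psi\in P\cap Q_\sigma$.

It follows that relevant chains form finitely many $\Gamma$-orbits. Indeed, $(v_0,v_1)$ has finitely many possibilities modulo $\Gamma$, and the other $v_i$ then lie in a bounded set. We may therefore define
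$$\mu(\sigma)=C_\Gamma\sum_{\text{chains mod }\Gamma}\operatorname{area}(P\cap Q_\sigma).$$
Changing $M$ replaces $V$ by $gV$ for some $g\in G$. So $\mu$ is independent of the chart and conformally invariant. Since $Q_\sigma\subset Q_{t\sigma}\subset t^{-1/2}Q_\sigma$ for $t\ge1$, (5) gives
$$\mu(t\sigma)-\mu(\sigma)\ll|t-1|\qquad(\tfrac12\le t\le2).\tag{6}$$

For $k=1$ we have $\mu(\sigma)=0$ when $\sigma<1$, and $\mu(\sigma)\to\mu(\infty)$ as $\sigma\to\infty$. Moreover,
$$\mu(\sigma)<\mu(\infty)\quad\text{for every finite }\sigma.\tag{7}$$
To see this, take a chain with $v_0\wedge v_1$ minimal. Every $z\in Z$ then has both coordinates at least 1 in the basis $v_0,v_1$. So $P\cap Q_\infty$ contains the triangle
$$\{\psi v_0\le1,\ \psi v_1\le1,\ \psi v_0+\psi v_1>1\}.$$
For any finite $\sigma$, a part of this triangle of positive area lies outside $Q_\sigma$. This proves (7).

### 4.3 Intervals away from the cusps

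**Lemma 7.** In a chart, let $J\subset[0,1]\cap[x_*,x_*+y_*]$ be an interval. Suppose that $y_*\le2$ and that $x_*+iy_*$ is within a fixed hyperbolic distance of $\mathbb H_0$. If $L=T'y_*\ge2$, then
$$N_T(M(J);\sigma)=\mu(\sigma)\,T'\,|M(J)|+O(L\,E(L)).$$
The root mean square of the error over a dyadic range of $L$ is $O(L^\theta\log^3L)$.

*Proof.* We may assume $L$ is large. Let $g_0\in G$ represent $x\mapsto x_*+y_*x$. By (V3), $g_0\in\Gamma g_1$ with $g_1$ in a fixed compact set.

Rescale by $g_0^{-1}$, and keep the names $J$ and $w$ for the rescaled interval and for $w(x_*+y_*x)$. The set of vectors becomes $g_1^{-1}V$, which is uniformly bounded away from $0$. Condition (4) becomes $q^2\le Lw(p/q)$, and $T'$ times arclength becomes $Lw\,dx$.

Fix a representative $(v_i)$ of a relevant orbit, and a vector $z_0\in V$ in the open cone of $v_0,v_1$. Choose $g_2\in G$ with $g_2(0,1)=z_0$. Replace $v_i$ and $Z$ by their images under $g_2^{-1}$. This does not change the areas in (5), and now $z_0=(0,1)$. The chains of $g_1^{-1}V$ in this orbit are $(\gamma v_i)$ for $\gamma\in g_1^{-1}\Gamma g_2$, each occurring once.

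For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ put
$$x=b/d,\qquad\psi=(c,d)/\sqrt{Lw(x)},\qquad\gamma v_i=(p_i,q_i),\qquad x_i=p_i/q_i .$$
Suppose either that the chain $(\gamma v_i)$ is counted, or that $x\in J$ and $\psi\in Q_\sigma$. In both cases $x\in J$, all $q_i>0$, and $d>\sqrt{Lw(x)}$. In the first case this holds because $\gamma z_0=(b,d)$ gives a tangency inside a gap.

It follows that
$$|p_i-xq_i|=|v_i\wedge z_0|/d\ll L^{-1/2}.$$
Since $\|\gamma v_i\|\gg1$, we get $q_i\gg1$, and hence $x_i=x+O(L^{-1/2})$. So $w=(1+O(L^{-1/2}))\,w(x)$ on $[x_0,x_k]$, and
$$L\int_{x_{i-1}}^{x_i}w=\big(1+O(L^{-1/2})\big)\frac{v_{i-1}\wedge v_i}{(\psi v_{i-1})(\psi v_i)} .$$
The other tangencies in $[x_0,x_k]$ are given by the vectors $\gamma z$ with $z\in Z$, whose second coordinates are $\sqrt{Lw(x)}\,\psi z$.

Take $\varepsilon=CL^{-1/2}$ with $C$ large, and let $J_\varepsilon$ be $J$ with the $\varepsilon$-neighbourhoods of its endpoints removed. We have shown:

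- if $x\in J_\varepsilon$ and $\psi\in(1-\varepsilon)P\cap(1+\varepsilon)Q_\sigma$, then the chain is counted;
- if the chain is counted, then $x\in J$ and $\psi\in(1+\varepsilon)P\cap(1-\varepsilon)Q_\sigma$.

Both regions are convex. They lie in a fixed rectangle $[-B,B]\times[\frac12,B]$, because $P$ is bounded and $(0,1)\in Z$. Apply Proposition 5 to each, use (5), and sum over the finitely many relevant orbits. For the mean square, keep $\varepsilon$ fixed over the dyadic range. ∎

## 5. Proof of Theorem 1

### 5.1 The parameter $R$ in a chart

For $I=M(J)$ with $J\subset[0,1]$, put
$$h(J)=\inf_{(p,q)\in V}\ \sup_{x\in J}\,(p-qx)^2 .$$
We claim that
$$R(I,T)\asymp T\,h(J)\ll T|J|.\tag{8}$$

Let $\alpha=M(p/q)$. If $p/q\in[-1,2]$, then $q^2\asymp1+|\kappa(\alpha)|$, so the corresponding terms in the two infima are comparable. Otherwise both terms are $\gg1$. Both infima are $O(1)$, so they are comparable.

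Let $x_*$ be the left endpoint of $J$ and put $\zeta_J=x_*+i|J|$. For $x\in J$,
$$(p-qx)^2\le2|p-q\zeta_J|^2.\tag{9}$$
Together with (V3), this gives $h(J)\ll|J|$ and proves (8).

### 5.2 The rate

We first prove that, for $R=R(I,T)$ large,
$$N_T(I;\sigma)=\mu(\sigma)\,T'|I|+O\big(T|I|\,E(R)\big).\tag{10}$$
Since $R\ll T$, the parameter $T$ is large too. An arc of length $\gg1$ has $R\asymp T$, and it splits into $O(1)$ arcs of length $\gg1$ that lie in charts. So we may assume $I=M(J)$.

We use that $E$ is decreasing up to a constant factor, and that
$$E(R/t)\ll t^{1/3}E(R)\qquad(1\le t\le R/2).\tag{11}$$

If $\zeta_J\in\mathbb H_0$, then (10) follows from Lemma 7 with $y_*=|J|$ and from (8).

Otherwise $\zeta_J$ lies in the interior of some $B_v$, with $v=(p,q)\in V$. Put $y(x)=(p-qx)^2$ and $h_v=\sup_Jy$. Then $q^2|J|<1$, and (9) gives $h(J)\le h_v\le2|J|$. Hence $q^2y(x)\le2$ on $J$. When $y(x)>0$, the point $\zeta=x+iy(x)$ therefore satisfies
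$$\frac{\operatorname{Im}\zeta}{|p-q\zeta|^2}=\frac1{1+q^2y(x)}\in[\tfrac13,1].$$
So it lies within distance $\log3$ of the horocycle $\partial B_v\subset\mathbb H_0$.

Put $y_j=4^{-j}h_v$. Since $p-qx$ is affine, the set $\{x\in J:y(x)\le y_j\}$ is an interval of length $O(2^{-j}|J|)$. The set $\{x\in J:y_{j+1}<y(x)\le y_j\}$ can thus be cut into $O(2^{-j}|J|/y_j)$ intervals of length at most $y_j$. As long as $T'y_j\ge2$, Lemma 7 applies to each of them with $y_*=y_j$.

Each cut affects $O(1)$ tuples, which the error term of Lemma 7 absorbs. By (11), the total error from these intervals is
$$\ll\sum_j2^{-j}\,T|J|\,E(4^{-j}T'h_v)\ll T|J|\,E(T'h_v)\sum_j2^{-j/3}\ll T|J|\,E(R).$$
What remains of $J$ is an interval of length $O(|J|(Th_v)^{-1/2})$. The points of $\mathcal A_T$ are $\gg1/T$ apart. So this interval contributes $O(1+T|J|R^{-1/2})$ to both the count and the main term. This proves (10).

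Now define
$$\rho=\frac{\mu(\infty)}2\quad(\text{using }k=1),\qquad F(s)=\frac{\mu(s/(2\rho))}{2\rho}\quad(\text{for each }k).$$
By §4.2, $\rho>0$, and for $k=1$ the function $F$ is a continuous distribution function with $F(s)<1$ for all finite $s$.

We have $N_T(I)=N_T(I;\infty)+O(1)$ and $R\ll T|I|$. So (10) gives $N_T(I)=\rho|I|T(1+O(E(R)))$. By definition,
$$F_{T,I}(s)=(1+e_T)\,\frac{N_T\big(I;\,(1+e_T)\,s/(2\rho)\big)}{2\rho\,T'|I|},\qquad e_T=\frac{2\rho\,T'|I|}{N_T(I)}-1.\tag{12}$$
Since $e_T\ll E(R)$, (10) and (6) give $F_{T,I}(s)-F(s)\ll E(R)$. For bounded $R\ge2$ the assertions are trivial, because $N_T(I)\ll1+T|I|\ll T|I|$. This proves (a) and its analogue in (d).

### 5.3 The mean square

Split the fixed arc $I$ into $O(1)$ arcs lying in charts, and apply Lemma 7 with $x_*=0$ and $y_*=1$. For each $\sigma$, the function
$$\mathcal E_\sigma(T)=N_T(I;\sigma)-\mu(\sigma)T'|I|$$
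has root mean square $O(T_1^\theta\log^3T_1)$ on $[T_1,2T_1]$. The case $k=1$, $\sigma=\infty$ gives the first bound in (c). It also shows that $e_T$ has root mean square $O_I(T_1^{\theta-1}\log^3T_1)$.

For large $T_1$, part (a) gives $|e_T|\le\frac14$. Consider the $O(\log T_1)$ numbers $\varepsilon_j=2^jT_1^{-1/2}\le\frac12$ with $j\ge0$, and put $\sigma_j^\pm=(1\pm\varepsilon_j)\,s/(2\rho)$. For each $T$, the least $j$ with $|e_T|\le\varepsilon_j$ satisfies $\varepsilon_j\le2|e_T|+T_1^{-1/2}$.

The count $N_T(I;\sigma)$ is monotone in $\sigma$. So (12) and (6) give
$$|F_{T,I}(s)-F(s)|\ll_I|e_T|+T_1^{-1/2}+T_1^{-1}\sum_{j,\pm}|\mathcal E_{\sigma_j^\pm}(T)| .$$
Taking root mean squares completes the proofs of (c) and (d).

### 5.4 The exact range

If $R(I_n,T_n)\to\infty$, then $\Delta(I_n,T_n)\to0$ by (a).

Conversely, suppose that $\Delta(I_n,T_n)\to0$ while $R(I_n,T_n)$ is bounded along a subsequence. Pass to that subsequence and drop the index. The function $F_{T,I}$ takes values in $N_T(I)^{-1}\mathbb Z$, and $F$ is a continuous distribution function. Hence $N_T(I)\to\infty$.

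Since $T|I|^2\le R$, we have $|I|\to0$, so $I=M(J)$ in a chart. By (8) there is $v=(p,q)\in V$ with $|p-qx|\ll T^{-1/2}$ on $J$. The points of $\mathcal A_T\cap I$ correspond to the vectors of $V$ in the convex set
$$\mathcal C=\{(p',q')\in\mathcal C_T:\ q'>0,\ p'/q'\in J\}.$$
Every such vector $z=(p',q')$ satisfies $|v\wedge z|=q'\,|p-qp'/q'|\ll1$.

Apart from $\pm v$, these vectors therefore lie in $O(1)$ orbits of the parabolic map $z\mapsto z+\omega_v(v\wedge z)v$. Each orbit is an arithmetic progression on a line, so it meets $\mathcal C$ in consecutive terms. Two consecutive terms $z',z''$ in $\mathcal C$ give points $x',x''\in J$ with
$$|x'-x''|=\frac{|z'\wedge z''|}{q'q''}=\omega_v\,|p-qx'|\,|p-qx''|\ll\frac1T .$$
So all but $O(1)$ of the gaps in $I$ are $O(1/T)$.

On the other hand, all gaps are $\gg1/T$, so $|I|/N_T(I)\gg1/T$. Hence there is a fixed $s_0$ with
$$F_{T,I}(s_0)\ge1-O\big(1/N_T(I)\big)\to1 .$$
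This forces $F(s_0)=1$, which contradicts (7). Part (b) follows, and Theorem 1 is proved. ∎

## References

[ABCZ] V. Augustin, F. Boca, C. Cobeli, A. Zaharescu, *The h-spacing distribution between Farey points*, Math. Proc. Cambridge Philos. Soc. 131 (2001).

[AC] J. Athreya, Y. Cheung, *A Poincaré section for the horocycle flow on the space of lattices*, IMRN (2014).

[BNRW] C. Burrin, A. Nevo, R. Rühr, B. Weiss, *Effective counting for discrete lattice orbits in the plane via Eisenstein series*, arXiv:1905.01493.

[Bu] M. Burger, *Horocycle flow on geometrically finite surfaces*, Duke Math. J. 61 (1990).

[CZ] C. Cobeli, A. Zaharescu, *On the intervals of a third between Farey fractions*, arXiv:math/0511363.

[FF] L. Flaminio, G. Forni, *Invariant distributions and time averages for horocycle flows*, Duke Math. J. 119 (2003).

[FS] K. Fu, A. Sanchez, *Point processes and gap statistics for translation surfaces*, arXiv:2610.17277.

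[Go] A. Good, *Local Analysis of Selberg's Trace Formula*, Lecture Notes in Math. 1040, Springer, 1983.

[KSW] L. Kumanduri, A. Sanchez, J. Wang, *Slope gap distributions of Veech surfaces*, Algebr. Geom. Topol. 24 (2024).

[Lu] C. Lutsko, *Farey sequences for thin groups*, arXiv:1907.01854.

[OSW] T. Osman, J. Southerland, J. Wang, *An effective slope gap distribution for lattice surfaces*, arXiv:2409.15660.

[Ra] M. Ratner, *The rate of mixing for geodesic and horocycle flows*, Ergodic Theory Dynam. Systems 7 (1987).

[RZ] Z. Rudnick, X. Zhang, *Gap distributions in circle packings*, arXiv:1509.02989.

[S1] A. Strömbergsson, *On the uniform equidistribution of long closed horocycles*, Duke Math. J. 123 (2004).

[S2] A. Strömbergsson, *On the deviation of ergodic averages for horocycle flows*, J. Mod. Dyn. 7 (2013).

[Ve] W. Veech, *Teichmüller curves in moduli space, Eisenstein series and an application to triangular billiards*, Invent. Math. 97 (1989).

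[Vo] M. Voskou, *Square-root cancellation in three hyperbolic counting problems via maximal estimates*, arXiv:2611.26738.
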